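\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sK}{\mathcal K}
\newcommand{\sU}{\mathcal U}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title{Existence and moduli of normal Legendrian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

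\begin{document}
\maketitle

\begin{abstract}
We study the classification problem for normal Legendrian singularities raised by Hwang. We prove that an isolated Legendrian singularity whose normalization has depth at least three is a slice of a normal Legendrian singularity, unique up to smooth factors. We also construct, in every dimension, linearly normal Legendrian submanifolds of projective space that are of general type. Together, these results show that normal Legendrian singularities have continuous moduli, despite their deformation-rigidity, and that they need be neither rational nor weighted homogeneous. In the opposite direction, the cone over the twisted cubic is the only normal Lagrangian surface singularity, and each dimension has only finitely many Cohen--Macaulay Lagrangian cones that are nonsingular in codimension two.
\end{abstract}

\noindent{\bf Keywords.} Legendrian singularity, unfolding, linear normality, Lagrangian cone

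\noindent{\bf MSC.} 14B07, 14N05, 32S30, 53D10

\section{Introduction}

Hwang proved that a holomorphic family of normal Legendrian singularities is locally trivial (Theorem 1.5 of \cite{Hw}). He observed that examples are scarce, and suggested that some classification might be within reach. In this article we give a general method of producing these singularities and examine how far they can be classified. We begin with the terminology.

\begin{definition}\label{d.basic}
Let $(V,\omega)$ be a complex symplectic vector space of dimension $2n$, and let $\lambda$ be the 1-form $\lambda_x(v)=\omega(x,v)$ on $V$. Equip $M=V\times\C$, whose points we write as $(x,z)$, with the contact form $\theta=\lambda-\rd z$. A {\em Legendrian singularity} is a reduced germ $Z\subset(M,0)$ of pure dimension $n$ such that $\theta$ vanishes on the nonsingular locus $Z_{\rm reg}$. Two of them are {\em contactomorphic} if they correspond under a germ of biholomorphism preserving $\ker\theta$.

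A reduced affine cone $\Lambda\subset V$ of pure dimension $n$ is a {\em Lagrangian cone} if $\omega$ vanishes on $\Lambda_{\rm reg}$. Then $\Lambda\times\{0\}$ is a Legendrian singularity, and $\BP\Lambda$ is called a {\em Legendrian subvariety} of $\BP V$. A subvariety $Y\subset \BP V$ is {\em linearly normal} if $V^*\to H^0(Y,\sO(1))$ is surjective.
\end{definition}

\begin{example}
The normal examples in \cite{Hw} are the cones over the subadjoint varieties. These are the twisted cubic, the products of a line and a quadric, and four exceptional homogeneous spaces (see \cite{Bu1}, \cite{LM}). A further example, with rational singularities, was recently obtained from the Segre cubic in \cite{Ye}. Buczy\'nski found many inhomogeneous Legendrian submanifolds of $\BP V$ by projecting general linear sections of larger Legendrian varieties (\cite{Bu2}, \cite{Bu3}). These are never linearly normal, so their cones are not normal.
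\end{example}

Our main result shows that these examples are far from typical, and that no countable list of normal Legendrian singularities exists.

\begin{theorem}\label{t.moduli}
Fix $n\geq4$. In every sufficiently large dimension there are uncountably many pairwise non-biholomorphic normal Cohen--Macaulay Legendrian singularities whose singular locus is a submanifold of codimension $n$. They can be chosen to be neither rational nor weighted homogeneous.
\end{theorem}

This is proved in Section \ref{s.moduli}. Each of these singularities determines a polarized manifold of general type, and these manifolds vary in families of arbitrarily large dimension. There is no conflict with Hwang's theorem, which allows the base point to move. The proof combines two results of independent interest.

The first is projective. Buczy\'nski asked which Legendrian submanifolds of $\BP V$ are linearly normal (Section 1 of \cite{Bu2}; see also \cite{Bu3}). To our knowledge, the only connected examples so far were the linear subspaces and the subadjoint varieties. The natural conjecture that there are no others fails in every dimension.

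\begin{theorem}\label{t.linear}
For every $n\geq2$ there are connected linearly normal Legendrian submanifolds $Y\subset\BP^{2n-1}$ of general type, with $p_g(Y)>0$ and of arbitrarily large degree. For $n\geq4$ one can require moreover that $h^0(Y,\sO(2))$ be arbitrarily large and that $H^q(Y,\sO(j))=0$ for $0<q<n-1$ and all $j\in\mathbb Z$.
\end{theorem}

This is proved in Section \ref{s.linear}. Following \cite{Bu3}, we take a symplectic reduction of a product of Lagrangian cones. The new point is to reduce along a subspace spanned by points of the cone itself, and to blow up the triple points that result.

The second result turns non-normal Legendrian singularities into normal ones.

\begin{definition}\label{d.unfold}
Let $M_r=M\times\C^r\times\C^r$, with additional coordinates $(t,\tau)$ and contact form $\theta_r=\theta-\sum\tau_i\,\rd t_i$. A {\em normal unfolding} of a Legendrian singularity $Z\subset M$ is a Legendrian singularity $\widetilde Z\subset M_r$ such that $t:\widetilde Z\to\C^r$ is flat and the projection of its scheme-theoretic fiber over $0$ to $M$ is the normalization of $Z$. By flatness, $\widetilde Z$ is normal. We write $Z\times\C^r$ for the Legendrian singularity $Z\times\C^r\times\{0\}\subset M_r$.
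\end{definition}

\begin{theorem}\label{t.unfold}
Let $Z$ be an irreducible isolated Legendrian singularity whose normalization has depth at least $3$.
\begin{itemize}
\item[\rm (i)] $Z$ has a normal unfolding.
\item[\rm (ii)] If $\widetilde Z\subset M_r$ and $\widetilde Z'\subset M_{r'}$ are normal unfoldings of $Z$, then $\widetilde Z\times\C^{r'}$ and $\widetilde Z'\times\C^{r}$ are contactomorphic.
\item[\rm (iii)] Every Cohen--Macaulay Legendrian singularity of dimension at least $3$ that is nonsingular in codimension $2$ is contactomorphic to a normal unfolding of such a $Z$ with $\dim Z=3$.
\end{itemize}
\end{theorem}

Thus the singularities in (iii), whatever their dimension, are determined up to smooth factors by three-dimensional slices. The slices that occur are exactly the irreducible isolated Legendrian threefold singularities with Cohen--Macaulay normalization.

Theorem \ref{t.unfold} is proved in Section \ref{s.unfold}. It is modeled on Mather's stable unfoldings of map germs \cite{Ma}. The proof uses Merkulov's description of Legendrian deformations \cite{Me} and Schlessinger's method of extending deformations across a point of depth three \cite{Sc}. For earlier work on stability and rigidity of singular Lagrangian and Legendrian varieties, see \cite{Gi}, \cite{Is} and \cite{SS}. A graded version of the construction inverts Buczy\'nski's hyperplane sections (Remark \ref{r.extend}).

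In two situations a classification does survive. Both are treated in Section \ref{s.finite}.

\begin{theorem}\label{t.surface}
A singular normal Legendrian surface germ of embedding dimension at most $4$ is contactomorphic to the cone over the twisted cubic. In particular, this cone is the only singular normal surface germ that admits a Lagrangian embedding in $\C^4$.
\end{theorem}

This settles van Straten's question whether all rational triple points are Lagrangian \cite{St}: only one of them is.

\begin{theorem}\label{t.finite}
For each $n\geq3$ there are only finitely many Cohen--Macaulay Lagrangian cones in $\C^{2n}$ that are nonsingular in codimension $2$, up to linear symplectic transformations.
\end{theorem}

The other motivation of \cite{Hw} was the classification of Fano contact manifolds, for which proofs appeared in 2026 (see the account in \cite{Fu}). We do not use it. Its local counterpart is left open here: we do not know whether every {\em isolated} normal Legendrian singularity is a cone over a subadjoint variety. For surfaces, only embedding dimension $5$ remains.

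\section{Normal unfoldings of Legendrian singularities}\label{s.unfold}

We say that a 1-form {\em vanishes on} a reduced analytic or formal germ if it vanishes on its nonsingular locus. If the germ has pure codimension $c$ and ideal $(G_a)$, this means that the wedge product of the form with any $c$ of the $\rd G_a$ has coefficients in $(G_a)$.

For every function $f$ on a contact manifold with contact form $\theta$, there is a unique contact vector field $v^f$ with $\theta(v^f)=f$. It is tangent to each Legendrian subvariety contained in $\{f=0\}$ (Theorem 2.2 of \cite{Hw}). The same holds for formal germs.

The first lemma is Moser's argument, applied to singular varieties as in \cite{Gi}.

\begin{lemma}\label{l.Moser}
{\rm (i)} Let $\theta_0,\theta_1$ be contact forms on $(M,0)$ with the same $1$-jet at $0$. If $Z$ is Legendrian for both, then some automorphism of $(M,0)$ preserves $Z$ and sends $\ker\theta_0$ to $\ker\theta_1$.

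{\rm (ii)} Formally contactomorphic Legendrian singularities are contactomorphic.
\end{lemma}

\begin{proof}
(i) The forms $\theta_s=(1-s)\theta_0+s\theta_1$ are contact forms. Let $v_s$ be the section of $\ker\theta_s$ such that $\iota_{v_s}\rd\theta_s=\theta_0-\theta_1$ on $\ker\theta_s$. It vanishes at $0$. Along $Z_{\rm reg}$ it is $\rd\theta_s$-orthogonal to $T_Z$, hence tangent to $Z$. Its flow gives the required automorphism.

(ii) Let $\hat\psi$ be a formal contactomorphism sending $Z$ to $Z'$. By Artin's analytic approximation theorem, there is a biholomorphism $\psi$ with the same $2$-jet that sends $Z$ to $Z'$. Then $\psi^*\theta$ has the same $1$-jet as $u\theta$ for some unit $u$, and (i) applies.
\end{proof}

The next lemma is a formal variant of Proposition 2.5 of \cite{Hw}.

\begin{lemma}\label{l.product}
Let $Z'\subset M_r$ be a formal Legendrian singularity contained in a hypersurface $\tau_r=g(y,t_r)$, where $y\in M_{r-1}$. Let $Z''\subset M_{r-1}$ be the isomorphic image of $Z'\cap\{t_r=0\}$. Then $Z'$ is formally contactomorphic to $Z''\times\C$.
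\end{lemma}

\begin{proof}
Put $f=\tau_r-g$. Then $v^f(t_r)=-1$, so
$$\psi(y,t_r,\tau_r)=\exp(-t_rv^f)\,(y,0,\tau_r+g(y,0))$$
is a formal automorphism of $M_r$. It sends $\partial/\partial t_r$ to $-v^f$. Since $\theta_r(v^f)=f$, we have $\psi^*\theta_r=\theta_r$ at the points of $\{t_r=0\}$. The kernels of both forms are invariant under $\partial/\partial t_r$, so $\psi$ is a contactomorphism. Finally, $\psi^{-1}(Z')$ is invariant under $\partial/\partial t_r$ and meets $\{t_r=0\}$ in $Z''\times\{0\}$.
\end{proof}

\begin{notation}\label{n.X}
Let $Z$ be as in Theorem \ref{t.unfold}, and let $\nu:X\to Z$ be its normalization. Choose a small Stein representative and put $U=X\setminus\{0\}=Z\setminus\{0\}$, with inclusion $j:U\to X$. The depth assumption gives
$$j_*\sO_U=\sO_X,\qquad R^1j_*\sO_U=0,\qquad H^1(U,\sO_U)=0.$$
A {\em Legendrian deformation} of $U$ over a local Artin algebra $B$ is a flat embedded deformation $\sU$ of $U$ in $M\setminus\{0\}$ over $B$ on which $\theta$ vanishes as a relative form.
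\end{notation}

\begin{lemma}\label{l.lift}
Let $B'\to B$ be a small extension with kernel $\mathfrak a$. Every Legendrian deformation over $B$ lifts to $B'$. The liftings form a torsor under $H^0(X,\sO_X)\otimes\mathfrak a$, in such a way that two liftings differing by a normal field $v$ have difference $\theta(v)$.
\end{lemma}

\begin{proof}
Flat embedded liftings exist locally and form a torsor under $N_U\otimes\mathfrak a$, where $N_U$ is the normal bundle. On such a lifting, $\theta$ restricts to a section of $\Omega^1_U\otimes\mathfrak a$. Changing the lifting by $v$ adds $(\iota_v\rd\theta+\rd(\theta(v)))|_U$ to this section. Since $\rd\theta$ identifies $\ker\theta/T_U$ with $\Omega^1_U$, the map
$$N_U\to\sO_U\oplus\Omega^1_U,\qquad v\mapsto\bigl(\theta(v),\,(\iota_v\rd\theta+\rd(\theta(v)))|_U\bigr)$$
is bijective. So Legendrian liftings exist locally and form a torsor under $\sO_U\otimes\mathfrak a$. We conclude by $H^1(U,\sO_U)=0$.
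\end{proof}

Choose $f_1,\dots,f_r\in\fm_{X,0}$ that generate $\sO_{X,0}$ as an algebra over $\sO_{Z,0}$. By Lemma \ref{l.lift}, they define a first-order Legendrian deformation with parameters $t_1,\dots,t_r$. It extends to a compatible system $\sU_k$ over the rings $B_k=\C[[t]]/(t)^{k+1}$.

As $R^1j_*\sO_U=0$, the functor $N\mapsto j_*(\sO_{\sU_k}\otimes_{B_k}N)$ is exact on finite $B_k$-modules. Hence the sheaves $j_*\sO_{\sU_k}$ are compatible flat deformations of $\sO_X$. Let $A$ be the inverse limit of their completed stalks at $0$. It is flat over $\C[[t]]$, and $A/(t)=\widehat\sO_{X,0}$.

On the formal family $(\sU_k)$, the form $\theta$ has no component along the fibers. So $\theta=\sum\tau_i\,\rd t_i$ for global functions $\tau_i$, which give elements of $A$ lifting the $f_i$. Thus $x,z,t,\tau$ generate the maximal ideal of $A$, and they present $A$ as the ring of a formal Legendrian singularity in $M_r$. We call it a {\em formal unfolding} of $Z$. To make it convergent, we use the following three results.

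\begin{theorem}\label{t.approx}
{\rm (1)} {\rm (Artin \cite{Ar})} A normal isolated singularity can be defined by algebraic power series.

{\rm (2)} {\rm (Elkik \cite{El})} It then has a versal deformation defined by algebraic power series.

{\rm (3)} {\rm (Nested approximation \cite{Po})} Consider a finite system of equations given by algebraic power series in the variables and the unknowns. Suppose that it has a formal solution in which each unknown depends only on a prescribed initial segment of the variables. Then it has an algebraic, hence convergent, solution with the same property that agrees with the formal one to any given order.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.unfold}]
(i) In this part all rings are local rings at $0$. By Theorem \ref{t.approx} (1), we may assume that $X$ is algebraic. Since $\sO_X/\sO_Z$ has finite dimension, $\fm_Z^2$ contains a power of $\fm_X$. So there are coordinates $y$ on $M$ in which the components $\nu_i$ of $\nu$ are algebraic. The 1-forms vanishing on $Z$ are the solutions of a linear system with algebraic coefficients, so by flatness they are generated by algebraic forms. By Lemma \ref{l.Moser} (i), we may therefore assume that $\theta$ is algebraic in $y$.

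Choose algebraic functions $e_l$ spanning $\sO_X/\sO_Z$. Extend the $\nu_i$ and $e_l$ to an algebraic versal deformation of $X$. Adjoin free parameters $s_{il}$ to its base, and take the graph of the map to $M$ with components $\nu_i+\sum_l s_{il}e_l$. We obtain a flat deformation of $X$ inside $M\times\C^N$, over an algebraic germ $S$, with algebraic equations $G_a(y,u,s)=0$.

Let $A$ be the ring of a formal unfolding, and let $\varphi_i\in A$ be the image of $y_i$. By versality, $A$ is induced from the versal deformation, so the $\nu_i$ and $e_l$ become elements of $A$. By $t$-adic completeness, $A=\C[[\varphi,t]]+\sum_l\C[[t]]e_l$. As $\nu_i-\varphi_i\in(t)A$, we can write
$$\nu_i+\sum_l\hat s_{il}(t)e_l=\varphi_i+g_i(\varphi,t),\qquad \hat s_{il},\,g_i\in(t).$$
So, after the formal automorphism $y\mapsto y+g(y,t)$, our formal family is induced by a formal map $\hat s(t)$ to $S$. Transporting $\theta$ by this automorphism, we get a formal solution of
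\begin{equation}\label{e.system}
\Bigl(\theta+\sum_{i,l}t_l\,b_{il}(t,y)\,\rd y_i\Bigr)\wedge\rd G_{a_1}\wedge\dots\wedge\rd G_{a_c}=\sum_aG_a\,\beta^a_{a_1\dots a_c}(t,y,u),\qquad s=s(t)\in S.
\end{equation}
Here $c$ is the codimension of the fibers, $\rd$ is taken in $(y,u)$, and the unknowns are $s$, $b$ and the coefficients of the forms $\beta$. Theorem \ref{t.approx} (3) gives a convergent solution with $s\equiv\hat s$ modulo $(t)^2$.

We now have a flat deformation $\mathcal X\to(\C^r,0)$ of $X$, a map $\Phi:\mathcal X\to M$, and a family of contact forms that equals $\theta$ at $t=0$ and vanishes on the fibers. By Gray's stability theorem with parameters, we can compose $\Phi$ with a family of local automorphisms of $M$, the identity at $t=0$, so that $\Phi^*\theta$ itself vanishes on the fibers. Then $\Phi^*\theta=\sum\tau_i\,\rd t_i$ wherever $\mathcal X\to\C^r$ is smooth. The $\tau_i$ extend to $\mathcal X$ because $\mathcal X$ is normal.

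To first order in $t$, the map $\Phi$ differs from $\varphi$ by formal vector fields on $M$. Hence $\tau_i|_X-f_i\in\sO_X\cap\widehat\sO_Z=\sO_Z$, and the $\tau_i|_X$ still generate $\sO_X$ over $\sO_Z$. Thus $(\Phi,t,\tau)$ is a Legendrian embedding of $\mathcal X$ in $M_r$. We move its base point to the origin by the contactomorphism $\tau_i\mapsto\tau_i-c_i$, $z\mapsto z+\sum c_it_i$, where $c_i=\tau_i(0)$. The image is a normal unfolding.

(ii) The two unfoldings induce Legendrian deformations of $U$ over $\C[[t]]$ and $\C[[t']]$. By flatness and depth, the formal unfoldings attached to these are the completions of $\widetilde Z$ and $\widetilde Z'$. The two deformations glue over
$$\C[[t]]\times_\C\C[[t']]=\C[[t,t']]/(t_it'_l).$$
By Lemma \ref{l.lift}, the result lifts to $\C[[t,t']]$. This gives a formal unfolding in $M_{r+r'}$ whose ring is generated by $x,z,t,t',\tau$. So each $\tau'_l$ is a power series in these. Applying Lemma \ref{l.product} $r'$ times, we see that this unfolding is formally contactomorphic to $\widetilde Z\times\C^{r'}$. By symmetry, it is formally contactomorphic to $\widetilde Z'\times\C^r$. Now apply Lemma \ref{l.Moser} (ii).

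(iii) Let $Z'\subset V\times\C$ be the given germ, of dimension $n$, and put $r=n-3$. We may assume that $Z'$ is singular and $r>0$. Every arc in $Z'$ lifts, after ramification, to a resolution, so $\rd z=\lambda$ along it. By the curve selection lemma, the projection $\rho:Z'\to V$ is therefore finite and injective. Its image $L$ is irreducible, and it lies in no Lagrangian subspace because $Z'$ is singular.

Let $K\subset V$ be a general isotropic subspace of dimension $r$. Since ${\rm Sp}(V)$ is transitive on $V\setminus\{0\}$, we have $K\cap L=\{0\}$, and $\rho$ is transversal to $K^\perp$ on each stratum of $Z'\setminus\{0\}$. As the singular locus of $Z'$ has dimension at most $r$, the germ $X=\rho^{-1}(K^\perp)$ is an isolated Cohen--Macaulay threefold singularity. In particular it is normal. The map $\nu:X\to(K^\perp/K)\times\C$ is finite and Legendrian. It is an immersion on $X\setminus\{0\}$, because a Lagrangian subspace transversal to $K^\perp$ meets $K$ trivially.

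A double point of $\nu$ gives distinct $x,x'\in L\cap K^\perp$ with $x-x'\in K$. These vectors are linearly independent and satisfy $\omega(x,x')=0$. Such pairs form a subset of $L\times L$ of dimension at most $2n-1$. For each pair, the requirements $x-x'\in K\subset x^\perp$ impose $(2n-r)+(r-1)=2n-1$ conditions on $K$. So for general $K$ the set of double pairs is discrete. It is a difference of two analytic sets, hence empty near the origin. Thus $\nu$ is the normalization of an isolated Legendrian singularity $Z$.

Finally, write $V=(K^\perp/K)\oplus K^*\oplus K$, with linear coordinates $t$ and $\tau$ on the last two summands. After scaling $\tau$ and adding a multiple of $\sum t_i\tau_i$ to $z$, the contact form becomes $\theta_r$. Then $Z'$ is a normal unfolding of $Z$.
\end{proof}

\begin{remark}\label{r.formal}
The proof of (ii) gives a formal contactomorphism also when one of the two unfoldings is only formal. Combined with (i), this shows that every formal unfolding becomes the completion of a normal Legendrian singularity after multiplication by a smooth factor.
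\end{remark}

\section{Linearly normal Legendrian submanifolds}\label{s.linear}

In this section we prove Theorem \ref{t.linear}.

\begin{notation}\label{n.Lambda}
For $N\geq3$, fix a nondegenerate symmetric form on $\C^N$ and put
$$\Lambda(N)=\{a\otimes u\in\C^2\otimes\C^N:(u,u)=0\},\qquad\omega(a\otimes u,b\otimes v)=\det(a,b)\,(u,v).$$
Its tangent space at $a\otimes u\ne0$ is $a\otimes u^\perp+\C^2\otimes u$. Let $\Lambda(2)$ be the cone over the twisted cubic. Each $\Lambda(N)$ is a cone over a subadjoint variety. It is a Cohen--Macaulay Lagrangian cone of dimension $N$, cut out by quadrics and homogeneous away from the vertex. Two general tangent spaces meet only in $0$.

Fix $n\geq2$, an even number $N\geq\max(n,4)$, and $k\geq n$. Put
$$\Lambda=\Lambda(N)^k\times\Lambda(n),\qquad r=kN.$$
This is a Cohen--Macaulay Lagrangian cone of dimension $r+n$, cut out by quadrics. Its singular locus has dimension at most $r$. Every arc $y(\epsilon)$ in $\Lambda$ satisfies $\omega(\dot y,y)=0$, as one checks in each factor.
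\end{notation}

\begin{definition}\label{d.config}
Let $p=(p_1,\dots,p_r)$ be linearly independent, pairwise orthogonal points of $\Lambda_{\rm reg}$. Let $K$ be their span, and let $V=K^\perp/K$, a symplectic space of dimension $2n$. Write $\bar y\in V$ for the image of $y\in K^\perp$. Put
$$T_i=T_{\Lambda,p_i},\qquad S_i=T_i\cap K^\perp,\qquad L_i=\text{the image of }S_i\text{ in }V.$$
Let $\sC$ be the variety of those $p$ for which
\begin{itemize}
\item[(a)] $T_i\cap K=\C p_i$ for all $i$;
\item[(b)] $L_i\cap L_j=0$ for all $i\neq j$.
\end{itemize}
\end{definition}

By (a), the subspace $L_i\cong S_i/\C p_i$ is Lagrangian in $V$, and the $r-1$ linear forms $\omega(\cdot,p_j)$, $j\neq i$, are independent on $T_i$. Hence the equations $\omega(p_i,p_j)=0$ have independent differentials, and $\sC$ is nonsingular. Its tangent space is
\begin{equation}\label{e.tangent}
T_{\sC,p}=\Bigl\{(v_i)\in\bigoplus T_i:\ \text{the matrix }s_{ij}=\omega(v_i,p_j)\text{ is symmetric}\Bigr\}.
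\end{equation}
This space contains $\bigoplus S_i$ and surjects onto each $T_i$. Every symmetric matrix with zero diagonal occurs as $(s_{ij})$.

\begin{lemma}\label{l.nonempty}
The variety $\sC$ is not empty.
\end{lemma}

\begin{proof}
We first treat one factor. Decompose $\C^N$ into orthogonal hyperbolic planes $H_l$ with isotropic bases $e_l,e'_l$, and choose pairwise independent vectors $a_l\in\C^2$. Let $q_1,\dots,q_N\in\Lambda(N)$ be the points $a_l\otimes e_l$ and $a_l\otimes e'_l$. They span the Lagrangian subspace $K_0=\bigoplus a_l\otimes H_l$. The formula for the tangent space gives $T_{\Lambda(N),q_j}\cap K_0=\C q_j$.

The tangent space at a general point $a\otimes u$ meets $K_0$ trivially. Indeed, complete $a$ to a basis $a,b$, and scale the $a_l$ so that $a_l=c_la+b$. The $c_l$ are distinct. Let $u_l\in H_l$ be the components of $u$. A tangent vector $a\otimes u'+\gamma\, b\otimes u$, with $u'\perp u$, lies in $K_0$ only if $u'=\gamma\sum c_lu_l$. Then $\gamma\sum c_l(u_l,u_l)=0$, which forces $\gamma=0$ for general isotropic $u$. Consequently the map
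\begin{equation}\label{e.etale}
\Lambda(N)\to\C^N,\qquad w\mapsto(\omega(w,q_j))_j
\end{equation}
is dominant and generically \'etale.

Now index the $r$ points by pairs $i=(\alpha,j)$, with $1\le\alpha\leq k$ and $1\le j\leq N$. We look for $p_i$ with the following components:
\begin{itemize}
\item a point $q'_i$ near $q_j$ in the factor number $\alpha$;
\item a point $\epsilon w_i^\beta$ in the factor number $\beta\neq\alpha$;
\item a point $\epsilon w_i$ in $\Lambda(n)$, where the $w_i$ are fixed and have pairwise transversal tangent spaces.
\end{itemize}
For $i=(\alpha,j)$ and $i'=(\beta,j')$, the orthogonality equations are
\begin{align*}
\omega(q'_i,q'_{i'})+O(\epsilon^2)&=0&&\text{if }\alpha=\beta,\\
\omega(w_i^\beta,q'_{i'})-\omega(w_{i'}^\alpha,q'_i)+O(\epsilon)&=0&&\text{if }\alpha\neq\beta,
\end{align*}
where the second has been divided by $\epsilon$. Choose general numbers $s_{ii'}=s_{i'i}$ for $\alpha\ne\beta$. We solve the system at $\epsilon=0$ by taking $q'_i=q_j$, and by taking for $w_i^\beta$ a point at which (\ref{e.etale}) is \'etale with value $(s_{i,(\beta,j')})_{j'}$.

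At this solution, the first group of equations involves only the $q'_i$ and is submersive in them. The second group is submersive in the $w_i^\beta$. So the solution extends to small $\epsilon$. The spaces $K$ and $T_i$ have limits at $\epsilon=0$, where $K=K_0^{\oplus k}$, $T_i\cap K=\C p_i$ and $L_i=T_{\Lambda(n),w_i}$. Hence (a) and (b) hold for small $\epsilon\neq0$.
\end{proof}

We recall the cubic form of a Lagrangian cone (see \cite{LM}). Near $p_i$, write $\Lambda$ as the graph of $\rd F$, where $F$ is a function on $T_i$ that is homogeneous of degree $2$. Then $F(p_i+v)=C_i(v)+O(|v|^4)$ for a cubic form $C_i$. Euler's relation shows that $C_i$ descends to $T_i/\C p_i$, and that
\begin{equation}\label{e.triple}
\omega(p_i,\cdot)|_\Lambda=\pm\,\partial_{p_i}F=\mp\, C_i(v)+O(|v|^4).
\end{equation}

\begin{proposition}\label{p.general}
Let $p\in\sC$ be general and put $X=\Lambda\cap K^\perp$.
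\begin{itemize}
\item[\rm (1)] The form $C_i$ defines a nonsingular cubic hypersurface $E_i\subset\BP L_i$.
\item[\rm (2)] No line in $\BP X$ passes through $[p_i]$, and $X\cap T_i=\C p_i$.
\item[\rm (3)] $\Lambda\cap K=\bigcup\C p_i$.
\item[\rm (4)] $X\setminus K$ lies in $\Lambda_{\rm reg}$, and $K^\perp$ is transversal to $\Lambda$ along it.
\item[\rm (5)] The map $y\mapsto\bar y$ is injective on $X\setminus K$, and its image meets no $L_i$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The form $C_i$ is a sum of $k+1$ cubics in separate sets of variables. They are nonzero, since the factors of $\Lambda$ are homogeneous and not linear. So $\{\rd C_i=0\}$ has codimension greater than $n$. By Bertini's theorem, $C_i$ defines a nonsingular hypersurface on a general $n$-dimensional subspace of $T_i/\C p_i$.

Keep $p_i$ fixed, and move the other points in arbitrary directions $v_j\in S_j$. The subspace $S_i\subset T_i$ is cut out by the forms $\omega(p_j,\cdot)$. So its first-order variation is given by the forms $\omega(\bar v_j,\cdot)|_{L_i}$, which are arbitrary by (b). Thus $S_i/\C p_i$ moves submersively in the Grassmannian, and (1) holds on a dense open subset of $\sC$.

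(2) A line in $\BP X$ through $[p_i]$ in the direction $v\in S_i$ would give $(\rd C_i)_v=0$, contrary to (1). Since $\Lambda$ is cut out by quadrics, it contains the span of $p_i$ and any point of $\Lambda\cap T_i$. This gives the second assertion.

From now on we shrink $\sC$ so that (1) and (2) hold everywhere. In (3) and (5) we use generic smoothness in the following form: if $p$ is general, each point over $p$ of a given constructible subset of $\sC\times\C^a$ lies on a local holomorphic section of that subset.

(3) Let $y=\sum c_ip_i\in\Lambda$. Extend this relation to nearby $p$ and differentiate along $(v_i)\in T_{\sC,p}$. We get $0=\omega(\dot y,y)=\sum c_ic_js_{ij}$. As $(s_{ij})$ is an arbitrary symmetric matrix with zero diagonal, at most one $c_i$ is nonzero.

(4) Fix $y\in X\setminus K$. We claim that the map $\sC\to\C^r$, $p\mapsto(\omega(p_i,y))_i$, is submersive at $p$. If $\bar y\notin L_i$, a suitable $v_i\in S_i$ changes the $i$-th coordinate and no other. By (b), there is at most one $i$ with $\bar y\in L_i$. For this $i$ we have $y\notin T_i$ by (2). So some $v_i\in T_i$ has $\omega(v_i,y)\neq0$, and it extends to a vector in (\ref{e.tangent}). This proves the claim.

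By Sard's theorem, for general $p$ the space $K^\perp$ is transversal outside $K$ to each stratum of the product stratification of $\Lambda$. The singular strata have dimension at most $r$. So they meet $K^\perp\setminus K$ in a discrete set, which is invariant under scaling and hence empty.

(5) Let $y\in X\setminus K$, and suppose that $y-y'=\kappa=\sum c_ip_i$, where either $y'\in X$ or $y'\in S_l$. Extend this relation to nearby $p$ and differentiate along $(v_i)\in\bigoplus S_i$, taking $v_l=0$ in the second case. In both cases $\omega(\dot y',y')=0$. Differentiating $\omega(y',p_i)=0$ gives $\omega(\dot y',p_i)=\omega(v_i,y')=\omega(\bar v_i,\bar y)$. Therefore
$$0=\omega(\dot y,y)=\omega(\dot\kappa,y)+\omega(\dot y',\kappa)=2\sum c_i\,\omega(\bar v_i,\bar y).$$

If $y'\in X$, it follows that $c_i=0$ whenever $\bar y\notin L_i$. So $y-y'=c_ip_i$ for a single $i$. If $c_i\neq0$, then $[y],[y'],[p_i]$ are three distinct collinear points of $\BP X$. As $X$ is cut out by quadrics, it contains their line, contrary to (2). Hence $y=y'$.

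If $y'\in S_l$, then $\bar y\in L_l$, and (b) gives $c_i=0$ for $i\neq l$. So $y\in T_l$, again contrary to (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.linear}]
Take $p$ as in Proposition \ref{p.general}. Then $X$ is an $n$-dimensional complete intersection in $\Lambda$, so it is Cohen--Macaulay. The variety $\BP X$ is nonsingular away from the points $[p_i]$. Near $[p_i]$, the equations $\omega(p_j,\cdot)=0$ with $j\neq i$ define a submanifold of $\BP\Lambda$ with tangent space $L_i$. By (\ref{e.triple}), $\BP X$ is a hypersurface in it with an ordinary triple point.

Let $\pi:Y\to\BP X$ be the blowup of these $r$ points. Then $Y$ is nonsingular, with exceptional divisor $E=\sum E_i$. By (3) and (a), the elements of $V^*$ generate the ideal sheaf $\mathcal I$ of the $r$ points. They define a morphism
$$g:Y\to\BP V,\qquad\sO_Y(1):=g^*\sO(1)=\pi^*\sO(1)\otimes\sO(-E).$$

{\em The map $g$ is a Legendrian embedding.} On $E_i$ it is the inclusion in $\BP L_i$. So it is injective by (b) and (5). At $y\in X\setminus K$, transversality gives $T_{\Lambda,y}\cap K=0$, so $g$ is an immersion at $[y]$.

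An arc in $Y$ transversal to $E_i$ comes from an arc $p_i+\epsilon v+\epsilon^2u+\cdots$ in $X$ with $[\bar v]\in E_i$. Its image under $g$ is $[\bar v+\epsilon\bar u+\cdots]$. The description of $\Lambda$ as a graph gives $\omega(u,w)=\pm(\rd C_i)_v(w)$ for $w\in T_i$. By (1), this is nonzero for some $w\in S_i$. So $\bar u\notin L_i$, and $g$ is an immersion along $E_i$ too. The image is Legendrian, since $\omega$ vanishes on $X_{\rm reg}$. Its degree is $\deg\Lambda-3r$, which tends to infinity with $k$.

{\em The canonical class.} Write $\sK$ for dualizing sheaves. Away from the vertex, the canonical module of $\Lambda(N)$ is generated by elements of degree $N-2$, and that of $\Lambda(n)$ by elements of degree $n$. Since $k(N-2)+n-r=n-2k\leq-2$, adjunction shows that $\sK_{\BP X}(-2)$ is globally generated. Moreover,
$$\sK_Y=\pi^*\sK_{\BP X}\otimes\sO((n-4)E)=\pi^*(\sK_{\BP X}(-2))\otimes\sO_Y(2)\otimes\sO((n-2)E).$$
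So $\sK_Y$ is big and effective on each component of $Y$.

{\em Linear normality.} As $X$ has depth at least $2$, the variety $\BP X$ is connected and every section of $\sO_{\BP X}(1)$ is a linear form on $K^\perp$. Thus $V^*\to H^0(\mathcal I(1))$ is surjective. If $n\geq3$, then $\BP X$ is normal. So $Y$ is connected, $\pi_*\sO(-E)=\mathcal I$, and $Y$ is linearly normal.

Let $n=2$. At the triple point $[p_i]$, the maximal ideal $\fm$ has colength one in the stalk $\widetilde\fm$ of $\pi_*\sO(-E)$. Choose a section $\sigma$ of $\sK_{\BP X}(-2)$ that is nonzero at all the $[p_i]$, and linear forms $\ell_i$ with $\ell_i(p_j)=\delta_{ij}$. Trivialize $\sO(1)$ near $[p_i]$ by $\ell_i$. By Rosenlicht duality, the functional $h\mapsto\sum_{e\in E_i}{\rm Res}_e(h\sigma)$ on $\widetilde\fm$ is nonzero and has kernel $\fm$.

For $s\in H^0(\sO_Y(1))$, the 1-form $s\ell_i\sigma$ on $Y$ has poles only on $E_i$. By the residue theorem, the germ of $s$ lies in $\fm$. Hence $s\in H^0(\mathcal I(1))$, and $Y$ is linearly normal. In particular $h^0(\sO_Y(1))\le4$. If $Y$ were disconnected it would consist of two lines, which is impossible as $\sK_Y$ is big.

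{\em Cohomology.} Let $n\geq4$. For $j<0$, the required vanishing is Kodaira's. Let $j\geq0$. The $E_i$ are projectively normal, and $H^q(E_i,\sO(l))=0$ for $q>0$ and $l\geq0$. Hence $R\pi_*\sO(-jE)=\mathcal I^j$. Since $X$ is Cohen--Macaulay, it suffices to show that
$$H^0(\BP X,\sO(j))\to H^0\bigl((\sO/\mathcal I^j)(j)\bigr)$$
is surjective. Take $\ell_i$ as above. For $0\le l<j$, the forms in $\ell_i^{\,j-l}\Sym^lV^*$ span $\mathcal I^l/\mathcal I^{l+1}$ at $[p_i]$, and vanish to order at least $j$ at the other points. This gives the surjectivity.

In particular, $h^0(\sO_Y(2))=h^0(\sO_{\BP X}(2))-r(n+1)$. The number of independent quadrics containing $\Lambda$ grows linearly in $k$, while $\dim\Sym^2(K^\perp)^*$ grows quadratically. So $h^0(\sO_Y(2))$ tends to infinity with $k$.
\end{proof}

\section{Moduli of normal Legendrian singularities}\label{s.moduli}

We now unfold the cone over a Legendrian submanifold, and show that in the linearly normal case the submanifold can be recovered from the unfolding.

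\begin{notation}\label{n.graded}
Let $n\geq3$, and let $Y\subset\BP V$ be a connected nonlinear Legendrian submanifold with $H^1(Y,\sO(j))=0$ for all $j$. Let $Z$ be the cone over $Y$. Its normalization is $X=\Spec R$, where $R=\bigoplus_j H^0(Y,\sO(j))$, and it has depth at least $3$. Choose $f_i\in R_{k_i}$, with $k_i\geq1$, that generate $R$ over $\Sym^\bullet V^*$. Assign the weights
$${\rm wt}(x)=1,\qquad{\rm wt}(z)=2,\qquad{\rm wt}(\tau_i)=k_i,\qquad{\rm wt}(t_i)=2-k_i,$$
so that $\theta_r$ has weight $2$.

The proof of Lemma \ref{l.lift} applies to the algebraic variety $U=X\setminus\{0\}$. Using $\C^*$-invariant affine open sets and homogeneous cochains, we choose all the liftings equivariantly. Let $A$ be the ring of the resulting formal unfolding. Multiplying it by a smooth factor amounts to adding elements $f_i=0$ with $k_i=2$.
\end{notation}

\begin{remark}\label{r.extend}
Buczy\'nski also asked whether a Legendrian submanifold that is not linearly normal is a projected hyperplane section of a larger Legendrian variety (Section 1 of \cite{Bu2}). For $Y$ as in Notation \ref{n.graded}, the answer is yes.

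Indeed, carry out the equivariant deformation for a single $f\in R_1\setminus V^*$. The parameter $t$ has weight $1$, so the homogeneous elements span a finitely generated graded algebra $R'$, flat over $\C[t]$, with $R'/(t)=R$. The functions $x,t,\tau$ of degree one define a finite map $\Proj R'\to\BP(V\oplus\C^2)$, which is an embedding near $\{t=0\}$. Its image is a nondegenerate Legendrian variety with at most isolated singularities. Its section by $\{t=0\}$ projects isomorphically onto $Y$.
\end{remark}

\begin{proposition}\label{p.recover}
In Notation \ref{n.graded}, suppose that $Y$ is linearly normal, and choose all $k_i\geq2$. Let $J\subset A$ be the radical ideal of the singular locus, and let $G=\bigoplus_j\overline{J^j}/\overline{J^{j+1}}$, where the bar denotes integral closure. Then the following hold.
\begin{itemize}
\item[\rm (1)] $A/J=\C[[t]]$, the algebra $G$ is free over $\C[[t]]$, and $G/(t)G\cong R$.
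\item[\rm (2)] $\Proj\bigoplus_j\overline{J^j}\to\Spec A$ is a resolution of singularities. Its exceptional divisor $\sY=\Proj G$ is smooth over $\C[[t]]$, with closed fiber $Y$.
\end{itemize}
In particular, the local $\C$-algebra $A$ determines $Y\subset\BP V$ up to projective equivalence.
\end{proposition}

\begin{proof}
Choose monomials $b_\alpha$ in $x$ and $\tau$ whose images form a basis of $R$. By flatness and completeness, $A=\prod_\alpha\C[[t]]\,b_\alpha$. Put
$$F^j=\prod_{{\rm wt}(b_\alpha)\geq j}\C[[t]]\,b_\alpha.$$
Every $t_i$ has weight at most $0$. So the expansion of a homogeneous element of weight $j$ involves only those $b_\alpha$ of weight at least $j$. Hence the $F^j$ form a multiplicative filtration by ideals. The graded ring ${\rm gr}_FA$ is free over $\C[[t]]$, with closed fiber $R$. In particular it is a domain. So the filtration comes from a valuation, and each $F^j$ is integrally closed.

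The ring $R$ is finite over $\C[x]$. By Nakayama's lemma and completeness, there is $j_0$ such that $F^{j+1}=(x)F^j$ for $j\geq j_0$. Thus $(F^j)^l\subset(x)^{jl-j_0}$ for all large $l$, and $F^j$ is integral over $(x)^j$. It follows that $F^j$ is the integral closure of $(F^1)^j$.

The projective morphism $P=\Proj\bigoplus F^j\to\Spec A$ is an isomorphism outside the zero locus of $F^1$. Its exceptional Cartier divisor $\Proj{\rm gr}_FA$ is flat over $\C[[t]]$ with closed fiber $Y$, hence smooth over $\C[[t]]$. All closed points of $P$ lie on this divisor, so $P$ is regular.

On the other hand, $F^1$ is a prime of height $n$, and $F^1/(F^1)^2$ surjects onto a free $\C[[t]]$-module of rank $\dim R_1>n$. So $A$ is singular along the zero locus of $F^1$. Therefore $J=F^1$ and $G={\rm gr}_FA$, which proves (1) and (2). The last assertion holds because $Y$ is embedded by the complete linear system $R_1$.
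\end{proof}

\begin{proof}[Proof of Theorem \ref{t.moduli}]
Take $Y\subset\BP^{2n-1}$ as in the last part of Theorem \ref{t.linear}, with $h^0(\sO_Y(2))>4n^2$. Then $R$ is Cohen--Macaulay, and so is the ring $A$ of Proposition \ref{p.recover}. By Remark \ref{r.formal}, after adding any sufficiently large smooth factor, $A$ is the completed local ring of a normal Legendrian singularity. Its singular locus is a submanifold of codimension $n$.

{\em It is not rational.} The fibers of the resolution $P\to\Spec A$ have dimension at most $n-1$. So $H^{n-1}(P,\sO_P)$ surjects onto $H^{n-1}(Y,\sO_Y)\neq0$.

{\em It is not weighted homogeneous.} Otherwise $\C^*$ acts on $A$ with positive weights on the cotangent space. The action preserves $J$, so it acts on the family $\sY\to\Spec A/J$. It is trivial on the closed fiber $Y$, which has a finite automorphism group. The Kodaira--Spencer map to $H^1(Y,T_Y)$ at the closed point is equivariant, and all weights on its source are nonzero. Hence it is zero.

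Since $\dim R_2>\dim\Sym^2V^*$, one of the generators, say $f_1$, has degree $2$ and is not the restriction of a quadric. The first-order deformation of $Y$ in the direction $t_1$ is given by a normal field $v$ of weight zero along $U$, satisfying $(\iota_v\rd\theta+\rd f_1)|_U=0$. Contracting with the radial field gives $f_1=\omega(x,v')$, where $v'$ is the $V$-component of $v$.

This deformation of $Y$ is abstractly trivial. Since $H^1(\sO_Y)=0$, the polarization deforms trivially as well. By linear normality, $v'$ is then congruent modulo $T_U$ to $ax$ for some $a\in{\rm End}(V)$. So $f_1=\omega(x,ax)$ is a quadric, a contradiction.

{\em There are uncountably many.} As $H^1(\sO_Y(2))=0$, Merkulov's theorem \cite{Me} shows that the Legendrian submanifolds near $Y$ form a manifold of dimension $h^0(\sO_Y(2))>\dim{\rm PGL}(V)$. By semicontinuity, they have all the properties of $Y$ used above. They fall into uncountably many projective equivalence classes. By Proposition \ref{p.recover}, distinct classes give non-biholomorphic singularities, whatever smooth factors are added. Uncountably many of these have the same dimension, and adding smooth factors gives all larger dimensions.
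\end{proof}

\section{Normal surfaces and Cohen--Macaulay cones}\label{s.finite}

For Theorem \ref{t.surface}, we need two facts about derivations, due to Scheja--Wiebe \cite{SW} and Wahl \cite{Wa} respectively.

\begin{theorem}\label{t.derivation}
Let $Z$ be a singular normal surface germ.

{\rm (1)} If some vector field on $Z$ has a non-nilpotent linear part, then $Z$ is weighted homogeneous, with positive weights.

{\rm (2)} If $Z$ is weighted homogeneous and is not a cyclic quotient singularity, then its only homogeneous vector fields of weight at most $0$ are the constant multiples of the Euler field.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.surface}]
Let $Z$ be the given Legendrian germ. Its singular point is isolated, so every vector field tangent to $Z$ vanishes at $0$. Applying this to $v^f$, we see that $\rd f(0)$ is proportional to $\theta(0)$ for every $f$ vanishing on $Z$. Hence the embedding dimension is exactly $4$, and $Z$ lies in a nonsingular hypersurface $F$ with $T_{F,0}=\ker\theta(0)$.

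The form $\Omega=\rd\theta|_F$ is symplectic, and $Z$ is Lagrangian in $F$. Let $I\subset\sO_F$ be its ideal. The field $\xi$ defined by $\iota_\xi\Omega=\theta|_F$ is tangent to $Z$. As ${\rm Lie}_\xi\Omega=\Omega$, its linear part has trace $2$. For $g\in I$, the Hamiltonian field $h_g$ is tangent to $Z$ and has traceless linear part.

The module $\sO_Z$ has a free resolution of length two over $\sO_F$, whose dual resolves the canonical module $\sK_Z$. Hence
$$I\otimes\sK_Z={\rm Tor}_1^{\sO_F}(\sO_Z,\sK_Z)\cong{\rm Ext}^1_{\sO_F}(\sO_Z,\sO_Z)={\rm Hom}(I/I^2,\sO_Z)$$
is a reflexive $\sO_Z$-module. The map
\begin{equation}\label{e.forms}
I\otimes\sK_Z\to(\Omega^1_Z)^{**},\qquad g\otimes\sigma\mapsto\iota_{h_g}\sigma,
\end{equation}
is an isomorphism on $Z_{\rm reg}$. By reflexivity it is an isomorphism.

By Theorem \ref{t.derivation} (1), $Z$ is weighted homogeneous. Let $\varepsilon$ be its Euler field, and suppose that $Z$ is not a cyclic quotient singularity. Fields of positive weight have traceless linear part. So Theorem \ref{t.derivation} (2) shows that each $h_g$ has only components of positive weight, while $\xi=c\varepsilon+(\text{terms of positive weight})$ with $c\neq0$.

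Let $\sigma\in\sK_Z$ be a nonzero homogeneous element of the smallest weight $w$. The image of (\ref{e.forms}) has only components of weight greater than $w$. But $\iota_\xi\sigma$ has the nonzero component $c\,\iota_\varepsilon\sigma$ of weight $w$. This contradicts the surjectivity of (\ref{e.forms}).

So $Z$ is a cyclic quotient singularity of embedding dimension $4$, and hence of multiplicity $3$. By \cite{Ri}, it has equations
$$z_1z_3=z_2^a,\qquad z_2z_4=z_3^b,\qquad z_1z_4=z_2^{a-1}z_3^{b-1},\qquad a,b\geq2.$$
Their initial forms define the reduced cone over a twisted cubic if $a=b=2$, over a conic and a line if exactly one exponent is $2$, and over three lines otherwise. Each of these has degree $3$, so it is the tangent cone.

Hwang's Theorem 1.4 in \cite{Hw} states that a Legendrian singularity with reduced tangent cone is contactomorphic to that cone. As $Z$ is irreducible, we must have $a=b=2$. The twisted cubic is Legendrian for a unique symplectic form up to scale, and the first assertion follows.

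Finally, let $L\subset\C^4$ be a normal Lagrangian germ. On a resolution of $L$, the form $\lambda$ is closed and vanishes on the exceptional fiber, so it has a primitive near that fiber. By normality the primitive descends to $L$. Its graph is a Legendrian germ biholomorphic to $L$, which gives the second assertion.
\end{proof}

The proof of Theorem \ref{t.finite} compares two inequalities for the Hilbert function. One comes from the Chern class identity of Landsberg and Manivel \cite{LM}, and the other from the Cohen--Macaulay property.

\begin{proposition}\label{p.degree}
A cone $\Lambda\subset V=\C^{2n}$ as in Theorem \ref{t.finite} has degree at most $(s_0+1)\cdots(s_0+n)/n!$, where $s_0=(n^2-1)/3$.
\end{proposition}

\begin{proof}
Write the Hilbert series of $\Lambda$ as $\sum h_it^i/(1-t)^n$, and put
$$d=\sum h_i,\qquad\mu=\frac1d\sum ih_i,\qquad\mu_2=\frac1d\sum i(i-1)h_i.$$
A general linear surface section $S$ of $\BP\Lambda$ is nonsingular and connected. Let $H$ be its hyperplane class and $K_S$ its canonical class. Its Hilbert polynomial gives
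$$H^2=d,\qquad K_SH=d(2\mu-3),\qquad 2\chi(\sO_S)=d(\mu_2-2\mu+2).$$

The tangent spaces of $\Lambda$ form a Lagrangian subbundle $\mathcal T\subset V\otimes\sO_S$. The quotient is $\mathcal T^*$, so ${\rm ch}_2(\mathcal T)=0$. In the Grothendieck group, $\mathcal T=T_S(-1)+\sO(-1)+(n-3)\sO$. Hence $K_S^2-2c_2(S)+2K_SH+3H^2=0$. By Noether's formula, this reads
$$24\chi(\sO_S)=3K_S^2+2K_SH+3H^2.$$
The Hodge index theorem gives $K_S^2\leq d(2\mu-3)^2$. Substituting, we obtain
\begin{equation}\label{e.upper}
\mu_2\leq\mu^2-\tfrac23\mu.
\end{equation}

Since $\Lambda$ is Cohen--Macaulay, $(h_i)$ is the Hilbert function of a quotient of a polynomial ring in $n$ variables, by an ideal that we may take to be monomial. Count the pairs consisting of a standard monomial of degree $i+1$ and a variable dividing it, each weighted by the exponent of that variable. This gives $(i+1)h_{i+1}\leq(n+i)h_i$. So $h_i/\binom{n+i-1}{i}$ is non-increasing, and
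$$h_i=\binom{n+i-1}{i}\sum_{s\geq i}c_s,\qquad c_s\geq0,\qquad\sum c_s=1.$$
The numbers $\pi_s=c_s\binom{n+s}{n}/d$ have sum $1$. Put $\bar s=\sum\pi_ss$. Summing binomial coefficients and using convexity, we find
$$\mu=\frac{n\bar s}{n+1},\qquad\mu_2=\frac n{n+2}\sum\pi_s\,s(s-1)\geq\frac{n\bar s(\bar s-1)}{n+2}.$$
Together with (\ref{e.upper}), this gives $\bar s\leq s_0$. The function $\phi(s)=n!/((s+1)\cdots(s+n))$ is convex and decreasing. Hence $1/d=\sum\pi_s\phi(s)\geq\phi(\bar s)\geq\phi(s_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.finite}]
By Proposition \ref{p.degree}, only finitely many sequences $(h_i)$ occur. So the cones in question form a constructible subset of a finite union of Hilbert schemes. Divide it into finitely many nonsingular irreducible ${\rm Sp}(V)$-invariant strata.

A tangent vector to a stratum at $\Lambda$ is determined by a normal field $v$ of weight zero along $\Lambda_{\rm reg}$, and this field satisfies $(\iota_v\rd\lambda+\rd(\lambda(v)))|_{\Lambda_{\rm reg}}=0$. Thus $v$ is determined by the function $\lambda(v)$, which is homogeneous of degree $2$. Since $\Lambda$ is normal, this function is the restriction of a quadric, that is, of $\omega(x,ax)$ for some $a\in\mathfrak{sp}(V)$. So $v$ is induced by $a$. Every orbit is therefore open in its stratum, and each stratum is a single orbit.
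\end{proof}

\begin{thebibliography}{Bu3}

\bibitem[Ar]{Ar} M. Artin, {\em Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES {\bf 36} (1969), 23--58.

\bibitem[Bu1]{Bu1} J. Buczy\'nski, {\em Legendrian subvarieties of projective space}, Geom. Dedicata {\bf 118} (2006), 87--103.

\bibitem[Bu2]{Bu2} J. Buczy\'nski, {\em Hyperplane sections of Legendrian subvarieties}, Math. Res. Lett. {\bf 15} (2008), 623--629; arXiv:math/0701590.

\bibitem[Bu3]{Bu3} J. Buczy\'nski, {\em Algebraic Legendrian varieties}, Dissertationes Math. {\bf 467} (2009); arXiv:0805.3848.

\bibitem[El]{El} R. Elkik, {\em Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973), 553--603.

\bibitem[Fu]{Fu} B. Fu, {\em The classification of Fano contact manifolds revisited}, arXiv:2611.01423.

\bibitem[Gi]{Gi} A. B. Givental, {\em Singular Lagrangian manifolds and their Lagrangian mappings}, J. Soviet Math. {\bf 52} (1990), 3246--3278.

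\bibitem[Hw]{Hw} J.-M. Hwang, {\em Rigidity properties of holomorphic Legendrian singularities}, \'Epijournal G\'eom. Alg\'ebrique {\bf 3} (2019), Art. 18.

\bibitem[Is]{Is} G. Ishikawa, {\em Infinitesimal deformations and stabilities of singular Legendre submanifolds}, Asian J. Math. {\bf 9} (2005), 133--166.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, {\em Legendrian varieties}, Asian J. Math. {\bf 11} (2007), 341--359.

\bibitem[Ma]{Ma} J. N. Mather, {\em Stability of $C^\infty$ mappings, IV}, Publ. Math. IH\'ES {\bf 37} (1969), 223--248.

\bibitem[Me]{Me} S. A. Merkulov, {\em Existence and geometry of Legendre moduli spaces}, Math. Z. {\bf 226} (1997), 211--265.

\bibitem[Po]{Po} D. Popescu, {\em General N\'eron desingularization and approximation}, Nagoya Math. J. {\bf 104} (1986), 85--115.

\bibitem[Ri]{Ri} O. Riemenschneider, {\em Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. {\bf 209} (1974), 211--248.

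\bibitem[Sc]{Sc} M. Schlessinger, {\em Rigidity of quotient singularities}, Invent. Math. {\bf 14} (1971), 17--26.

\bibitem[SS]{SS} C. Sevenheck and D. van Straten, {\em Rigid and complete intersection Lagrangian singularities}, Manuscripta Math. {\bf 114} (2004), 197--209.

\bibitem[St]{St} D. van Straten, {\em Some problems on Lagrangian singularities}, in: Singularities and computer algebra, London Math. Soc. Lecture Note Ser. 324, Cambridge Univ. Press, 2006, 333--349.

\bibitem[SW]{SW} G. Scheja and H. Wiebe, {\em Zur Chevalley-Zerlegung von Derivationen}, Manuscripta Math. {\bf 33} (1980), 159--176.

\bibitem[Wa]{Wa} J. Wahl, {\em Derivations, automorphisms and deformations of quasihomogeneous singularities}, Proc. Sympos. Pure Math. 40, Part 2, Amer. Math. Soc., 1983, 613--624.

\bibitem[Ye]{Ye} Y.-G. Ye, {\em Lines, cubic forms and the codegree of Legendrian varieties}, arXiv:2612.13561.

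\end{thebibliography}

\end{document}
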